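# Sharp Minimax Rates for Estimating the Dimension of a Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Rinaldo and Wasserman showed that the minimax probability of misidentifying the dimension of a regular manifold in $\mathbb R^m$ from $n$ samples lies between $n^{-2n}$ and $n^{-n/(m-1)}$, up to exponential factors. They asked for matching bounds. We prove that the rate is $n^{-2n/(m-1)}$, and that it is $n^{-2(d_2-d_1)n/d_1}$ for choosing between two dimensions $d_1<d_2$. Our bounds also match in the global reach, the local reach, the density bound and the size of the domain. The upper bound is attained by a polynomial-time multiscale flatness test. When the two reach parameters coincide, we also determine the error exponent, up to logarithmic factors, before the superexponential decay begins. It follows that the sample size needed at reach $\tau$ is $\tau^{-\alpha_m+o(1)}$, for an explicit exponent $\alpha_m\sim m^2/12$.

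## 1 Introduction

Let $X_1,\dots,X_n$ be independent draws from a distribution $P$ carried by an unknown compact manifold in $\mathbb R^m$. Most methods of manifold learning need the dimension $d(P)$ of this manifold as an input. The accuracy with which it can be recovered over a class $\mathcal P$ is measured by the minimax risk

$$R_n=\inf_{\hat d_n}\sup_{P\in\mathcal P}P^{(n)}\big(\hat d_n\ne d(P)\big).$$

Kim, Rinaldo and Wasserman (2019), hereafter KRW, studied manifolds in $[-K_I,K_I]^m$ with global reach at least $\tau_g$ and local reach at least $\tau_\ell$, and densities bounded by $K_p$. Section 2 recalls their model. For $\tau_\ell<K_I$, and with constants $A,A'$ that do not depend on $n$ or the reaches, they proved

$$A^n\min\{\tau_\ell^{-4}n^{-2},1\}^n\le R_n\le (A')^n\max\{1,\tau_g^{-(m^2-m)n}\}\,n^{-n/(m-1)}.$$

Closing this gap is the first open problem in their paper.

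Other finite-sample results concern different models. Koltchinskii (2000) allows noise. Farahmand, Szepesvári and Audibert (2007) and Block, Jia, Polyanskiy and Rakhlin (2022) analyze nearest-neighbor and Wasserstein estimators under further conditions on the density or the volume. Grillet and Souto (2022) analyze a close-pair estimator for uniform samples from closed manifolds. We know of no earlier improvement of either bound above.

The purpose of this paper is to close the gap. Put

$$N=(K_I/\tau_g)^m,\qquad V_d=N\tau_g^d,\qquad L_d=V_d\Big(\frac{K_pV_d}{\tau_\ell}\Big)^{d/2},\qquad L_*=\max_{1\le d<m}L_d .$$

Throughout, $c$ and $C$ denote positive constants that depend **only on $m$**.

**Theorem 1.** *Let $\mathcal P$ be the model of Definition 1, with parameters as in (2.1).*

*(i) For every $n\ge N\log(\tau_\ell/\tau_g)$,*

$$(c\rho_n)^n\le R_n\le(C\rho_n)^n,\qquad\text{where}\quad \rho_n=\min\Big\{1,\ \max_{1\le d<m}(L_d/n)^{2/d}\Big\}.$$

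*In particular, for fixed parameters, $R_n=e^{O(n)}\,n^{-2n/(m-1)}$.*

*(ii) Suppose $\tau_g=\tau_\ell$ and $n\le L_*$, and put $\nu=\max\{n,N\}$. Then*

$$\frac14\exp\Big(-C\,\frac{n^2\nu}{L_*^2}\,\log^C\frac{eL_*}{\nu}\Big)\le R_n\le C\exp\Big(-c\,\frac{n^2\nu}{L_*^2}\Big).$$

**Corollary 2.** *Suppose $\tau_g=\tau_\ell=\tau$. Let $n^*$ be the least $n$ with $R_n\le1/10$, and let $\bar n=\min\{L_*/\sqrt N,\ L_*^{2/3}\}$. Then*

$$c\,\bar n/\log^C(eL_*)\le n^*\le C\bar n.$$

*If $K_I$ and $K_p$ are fixed and $\tau\to0$, then $n^*=\tau^{-\alpha_m+o(1)}$, where*

$$\alpha_m=\min\Big\{\frac{m+s}2,\ \frac{2m+s}3\Big\},\qquad s=\Big\lfloor\frac{(m-1)^2}4\Big\rfloor .$$

We make a few remarks.

- Part (i) doubles the exponent in the upper bound of KRW. It also improves the exponent in their lower bound for every $m\ge3$. The gain in the upper bound comes from curvature: a piece of manifold of diameter $h$ lies within $O(h^2/\tau_\ell)$ of a plane, and the traveling salesman statistic of KRW does not exploit this.

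- When $\tau_g=\tau_\ell$, the theorem covers every $n$. Up to the logarithmic factor in (ii) and an additive constant, $\log(1/R_n)$ has order $n^2N/L_*^2$ for $n\le N$, order $n^3/L_*^2$ for $N\le n\le L_*$, and order $n\log(en/L_*)$ for $n\ge L_*$. When $\tau_g<\tau_\ell$, Propositions 7 and 11 give bounds that also apply below the threshold in (i).

- For large $n$, the hardest dimensions to separate are $m-1$ and $m$. For small reach, the required sample size is governed instead by dimensions near $m/2$.

- Several ingredients have precedents. Multiscale flatness goes back to Jones (1990). Thin boxes and bump functions were used to study random points on smooth curves by Arias-Castro, Donoho, Huo and Tovey (2005) and Arias-Castro, Donoho and Huo (2006). Our union bounds are sample compression arguments in the sense of Littlestone and Warmuth (1986). The lower bound in (i) refines the mixture construction of KRW. The lower bound in (ii) hides noise by randomizing the sampling density together with the manifold, in the spirit of the moment-matching bounds of Aronow and Lopatto (2026) for variance estimation.

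Section 2 gives the model and its geometric consequences. Sections 3 and 4 prove upper and lower bounds for two candidate dimensions, and Section 5 treats the general case. The proofs are in the appendices.

## 2 Definitions and Regularity Conditions

### 2.1 Notation and Basic Definitions

We write $A\asymp B$ if $cB\le A\le CB$. Numbered constants are fixed once chosen and depend only on $m$. The symbol $|\cdot|$ denotes Euclidean norm, cardinality, Lebesgue measure or total mass, according to context.

The *reach* $\tau(M)$ of a closed set $M$ is the supremum of those $r$ for which every point at distance less than $r$ from $M$ has a unique nearest point $\pi_M(\cdot)$ in $M$. The tangent cone $\operatorname{Tan}(M,x)$ consists of the limits of $t_i(x_i-x)$ with $t_i>0$, $x_i\in M$ and $x_i\to x$. We write $d_M$ for the intrinsic distance.

We use four known facts. The first three are Theorems 4.18, 4.8(8) and 4.8(12) of Federer (1959). The last follows from Theorem 1 of Boissonnat, Lieutier and Wintraecken (2019). In (F2)–(F4), $\tau(M)\ge\tau>0$.

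- **(F1)** $\tau(M)\ge\tau$ if and only if $\operatorname{dist}(y-x,\operatorname{Tan}(M,x))\le|y-x|^2/(2\tau)$ for all $x,y\in M$.
- **(F2)** $\pi_M$ is 2-Lipschitz on the set of points within $\tau/2$ of $M$.
- **(F3)** $\operatorname{Tan}(M,x)$ is convex, and $\operatorname{dist}(x+tu,M)=o(t)$ as $t\downarrow0$ for each $u$ in it. If $v\perp\operatorname{Tan}(M,x)$ and $|v|<\tau$, then $\pi_M(x+v)=x$.
- **(F4)** If $x,y\in M$ and $|x-y|<2\tau$, then $d_M(x,y)\le2\tau\arcsin(|x-y|/2\tau)$.

### 2.2 Regularity Conditions on the Distributions and their Supporting Manifolds

We assume throughout that

$$m\ge2,\quad K_I\ge1,\quad 0<K_v\le2^{-m},\quad K_p\ge(2K_I)^m,\quad 0<\tau_g\le\tau_\ell<\infty,\quad \tau_g\le K_I. \tag{2.1}$$

This includes the range in which KRW prove both of their bounds.

**Definition 1 (KRW).** Let $\mathcal M^d$ be the set of compact $d$-dimensional topological manifolds $M$, possibly with boundary, such that:

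1. $M\subset I=[-K_I,K_I]^m$.
2. $\tau(M)\ge\tau_g$, and every point has a neighborhood in $M$ of reach at least $\tau_\ell$.
3. In any intrinsic ball of radius $2\sqrt3\tau_g$ with interior center, any two interior points are joined by a shortest path that avoids the boundary.
4. Every intrinsic ball of radius $r\le\sqrt3\tau_g$ has volume at least $K_v\omega_dr^d$, where $\omega_d$ is the volume of the unit ball of $\mathbb R^d$.

Let $\mathcal P^d$ be the set of distributions with density at most $K_p$ with respect to $d$-dimensional Hausdorff measure on some $M\in\mathcal M^d$. Put $\mathcal P=\bigcup_{d=1}^m\mathcal P^d$.

Condition 3 is stated for interior points so that cubes belong to the model, as they do in KRW. Our upper bounds use neither condition 3 nor condition 4. As in KRW, the definition requires neither connectedness nor a lower bound on the density.

**Lemma 3.** *Let $M\subset\mathbb R^m$ be a compact $d$-dimensional topological manifold, possibly with boundary, with $\tau(M)\ge\tau>0$.*

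*(a) For each $x\in M$, the cone $\operatorname{Tan}(M,x)$ lies in a $d$-dimensional linear subspace $E_x$.*

*(b) If $0<s\le r\le\tau$, the part of $M$ in any ball of radius $r$ can be covered by $C(r/s)^d$ balls of radius $s$. In particular, its volume is at most $Cr^d$.*

*(c) If every point has a neighborhood of reach at least $\tau_\ell$, then $\operatorname{dist}(y-x,E_x)\le2|y-x|^2/\tau_\ell$ whenever $x,y\in M$ and $|y-x|\le\tau$.*

Until Section 5 we fix $1\le d_1<d_2\le m$, and write $R_n(d_1,d_2)$ for the minimax risk over $\mathcal P^{d_1}\cup\mathcal P^{d_2}$. We abbreviate

$$d=d_1,\quad k=d_2-d_1,\quad V=N\tau_g^d,\quad w=(K_pV)^{-1/k},\quad L=\frac{V}{(w\tau_\ell)^{d/2}},\quad \rho=\min\{1,L/n\}^{2k/d}.$$

Up to constants, $V$ is the largest volume of a manifold in $\mathcal M^d$. The thinnest $d_2$-dimensional tube around such a manifold that can carry a probability density bounded by $K_p$ has width of order $w$. A manifold can bend across this tube over a distance $\sqrt{w\tau_\ell}$, and $L$ counts the cells of that size.

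For every $h>0$,

$$\frac{h^2}{w\tau_\ell}=\Big(\frac{Lh^d}{V}\Big)^{2/d}. \tag{2.2}$$

Also $(\tau_g/w)^k=K_pN\tau_g^{d_2}\ge1$, so

$$L\ge N(\tau_g/\tau_\ell)^{d/2}. \tag{2.3}$$

An *$(a,b)$-plate* is a rectangular box, in any orientation, with $d$ sides of length $a$ and $m-d$ sides of length $b$.

**Lemma 4.** *Consider an $(a,b)$-plate with $b\le a\le\tau_g$.*

*(a) Every $P\in\mathcal P^{d_2}$ gives it mass at most $CK_pa^db^k$.*

*(b) Suppose $b\ge\eta a^2/\tau_g$ with $0<\eta\le1$. Cut each side into $T$ equal parts. Then any $M\in\mathcal M^d$ meets at most $C\eta^{-m}T^d$ of the resulting $T^m$ plates.*

## 3 Upper Bound for Choosing Between Two Dimensions

### 3.1 Dimension Estimator and its Analysis

For $j\ge0$, partition $\mathbb R^m$ into half-open *level-$j$ cubes* of side $h_j=c_0\tau_g2^{-j}$. Put

$$a_j=2\sqrt m\,h_j,\qquad b_j=C_1h_j^2/\tau_\ell,\qquad n_j=C_2N2^{jd},\qquad s_j=2(d+1)n_j .$$

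The constants $C_1,C_2\ge1$ come from the proof of Lemma 6, and $c_0$ is small enough that $b_j\le a_j\le\tau_g$.

In each occupied cube, choose *pivots* $y_0,\dots,y_d$ among its sample points. The point $y_0$ has the smallest index. The point $y_i$ is farthest from the affine span of $y_0,\dots,y_{i-1}$, with ties broken by smallest index.

Attach to the cube an $(a_j,b_j)$-plate centered at $y_0$ whose long sides span a plane through all the pivots. To fix its axes, apply Gram–Schmidt to $y_1-y_0,\dots,y_d-y_0$ followed by the standard basis, skipping dependent vectors. The construction has the following property.

> **(S)** Any subsample that contains all level-$j$ pivots produces the same level-$j$ pivots and plates as the full sample.

The sample *passes the flatness test* if two conditions hold for every $j\ge0$ with $s_j\le n$:

- at most $n_j$ level-$j$ cubes are occupied;
- every sample point lies in the plate of its level-$j$ cube.

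Let $\hat d_n=d_1$ if the sample passes, and $\hat d_n=d_2$ otherwise. The test examines $O(\log n)$ grids and runs in polynomial time. It does not use $K_p$, $K_v$ or $d_2$.

**Lemma 5.** *Under any $P\in\mathcal P^{d_2}$, the sample passes with probability at most $C^n\rho^{(n-CN)_+}$.*

**Lemma 6.** *Every finite subset of a manifold $M\in\mathcal M^{d_1}$ satisfies both conditions of the test at every level $j\ge0$.*

### 3.2 Minimax Upper Bound

The two lemmas immediately give the following bound.

**Proposition 7.** *For all $n\ge1$, $\ R_n(d_1,d_2)\le C^n\rho^{(n-CN)_+}$.*

For $n\le L$ this says nothing, and we use a second estimator. It fits plates to one part of the sample and subdivides them. It then counts how often the other two parts fall in the same small plate.

**Proposition 8.** *Suppose $\tau_g=\tau_\ell$, and put $\nu=\max\{n,N\}$. For every $\bar L\ge\max\{L,n\}$,*

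$$R_n(d_1,d_2)\le C\exp(-c\,n^2\nu/\bar L^2).$$

## 4 Lower Bound for Choosing Between Two Dimensions

We compare distributions on random graphs with distributions on thin tubes. The comparison uses the mixture form of Le Cam's lemma (Yu, 1997).

**Lemma 9 (Le Cam).** *If $Q_t$ is a mixture of measures $P^{(n)}$ with $P\in\mathcal P^{d_t}$, for $t=1,2$, then $R_n(d_1,d_2)\ge\frac12|Q_1\wedge Q_2|$.*

Let $n_I=\lfloor(K_I/\tau_g+1)/2\rfloor$, so that $n_I\ge K_I/(3\tau_g)$. The cube $I$ contains $N_0=n_I^m$ translates of $[-\tau_g,\tau_g]^m$ at mutual distance at least $2\tau_g$, and $3^{-m}N\le N_0\le N$.

In each translate take the central cube spanned by the first $d_2$ coordinates. Call their union $M^*$. We identify $M^*$ with $\Omega\times[-\tau_g,\tau_g]^k$, where $\Omega$ is a disjoint union of $N_0$ copies of $[-\tau_g,\tau_g]^d$, called *pieces*. Note that $|\Omega|\asymp V$.

A smooth map $f:\Omega\to[-\tau_g,\tau_g]^k$ is *admissible* if $\|D^2f\|\le1/(m\tau_\ell)$ and, on each piece, $f$ equals a constant vector outside a compact subset of the interior.

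**Lemma 10.** *We have $M^*\in\mathcal M^{d_2}$, and the graph of every admissible $f$ belongs to $\mathcal M^{d_1}$. If $x$ has density at most $2/|\Omega|$ on $\Omega$, then the law of $(x,f(x))$ belongs to $\mathcal P^{d_1}$. The width $w_1=(K_p|\Omega|)^{-1/k}$ satisfies $w_1\asymp w$ and $w_1\le2\tau_g$.*

**Proposition 11.** *For all $n\ge1$, $\ R_n(d_1,d_2)\ge c^n\rho^{(n-N_0)_+}$. For $n\le N_0$, also $R_n(d_1,d_2)\ge\frac12e^{-n^2/N_0}$.*

Propositions 7 and 11 show that, for fixed parameters,

$$R_n(d_1,d_2)=e^{O(n)}\,n^{-2(d_2-d_1)n/d_1}.$$

This rate in $n$ is unchanged if the manifolds are required to be connected. Indeed, the construction for the submodel with reach parameters $(K_I,\max\{K_I,\tau_\ell\})$ has a single piece.

For small samples we need mixtures that are nearly equal. The main step concerns a single cell. Call a pair $(p,f)$ *regular* if

- $p:[0,1]^d\to[0,1.06]$ is measurable and $\int p\ge0.7$;
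- $f:[0,1]^d\to\mathbb R^k$ is smooth, has compact support in the open cube, and satisfies $\|D^2f\|\le1$.

Given $\mu,\sigma>0$, let $\Lambda_1(p,f)$ be the image of $\mu p(x)\,dx$ under $x\mapsto(x,f(x))$. Define $\Lambda_2(p,f)$ in the same way, with independent uniform noise on $[-\sigma/2,\sigma/2]^k$ added to $f(x)$. Write $\operatorname{Poi}(\Lambda)$ for the law of a Poisson process with intensity $\Lambda$.

**Lemma 12.** *There is $c_1\in(0,1]$ with the following property. Let $J\ge1$ be an integer, $0<\mu\le12$, and $0<\sigma\le c_1J^{-2d-8}4^{-J}$. Then there are priors $\Pi_1,\Pi_2$ on regular pairs such that the mixtures $Q_t=\int\operatorname{Poi}(\Lambda_t(p,f))\,d\Pi_t$ satisfy*

$$|Q_1\wedge Q_2|\ge\exp(-CJ\mu^24^{-Jd}).$$

At an isolated point, a random bump imitates the noise exactly. Two nearby points would reveal the difference, and we conceal it by correlating $p$ with the local slope of $f$. Applying the lemma in many cells gives the counterpart of Proposition 8.

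**Proposition 13.** *Suppose $\tau_g=\tau_\ell$ and $n\le L$, and put $\nu=\max\{n,N\}$. Then*

$$R_n(d_1,d_2)\ge\frac14\exp\Big(-C\,\frac{n^2\nu}{L^2}\,\log^C\frac{eL}{\nu}\Big).$$

## 5 Upper Bound and Lower Bound for the General Case

The general problem reduces to comparisons of pairs of dimensions.

**Lemma 14.** *We have*

$$\max_{d_1<d_2}R_n(d_1,d_2)\le R_n\le(m-1)\max_{d_1<d_2}R_n(d_1,d_2).$$

*For fixed $d_1=d$, both $L$ and $\rho$ are largest when $d_2=d+1$, and then $L=L_d$.*

Theorem 1(i) now follows from Propositions 7 and 11, and Theorem 1(ii) from Propositions 8 and 13. Appendix D gives the details. The upper bound in (i) is also attained by reporting the smallest $d<m$ for which the sample passes the flatness test, and $m$ if there is none.

## 6 Conclusion

The minimax risk of dimension estimation is $n^{-2n/(m-1)}$ up to a factor $e^{O(n)}$. For $n\ge N\log(\tau_\ell/\tau_g)$, Theorem 1 determines $R_n^{1/n}$ up to constants depending only on $m$.

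Some questions remain. We have not determined whether $n^{2/(m-1)}R_n^{1/n}$ converges. The bounds in Theorem 1(ii) differ by a logarithmic factor in the exponent, and they require equal reach parameters. We have also not treated noisy observations.

## References

- Arias-Castro, E., Donoho, D. L. and Huo, X. (2006). Adaptive multiscale detection of filamentary structures in a background of uniform random points. *Ann. Statist.* 34, 326–349.
- Arias-Castro, E., Donoho, D. L., Huo, X. and Tovey, C. A. (2005). Connect the dots: how many random points can a regular curve pass through? *Adv. in Appl. Probab.* 37, 571–603.
- Aronow, P. M. and Lopatto, P. (2026). Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.
- Block, A., Jia, Z., Polyanskiy, Y. and Rakhlin, A. (2022). Intrinsic dimension estimation using Wasserstein distance. *J. Mach. Learn. Res.* 23.
- Boissonnat, J.-D., Lieutier, A. and Wintraecken, M. (2019). The reach, metric distortion, geodesic convexity and the variation of tangent spaces. *J. Appl. Comput. Topol.* 3, 29–58.
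- Farahmand, A. M., Szepesvári, C. and Audibert, J.-Y. (2007). Manifold-adaptive dimension estimation. *Proc. ICML*.
- Federer, H. (1959). Curvature measures. *Trans. Amer. Math. Soc.* 93, 418–491.
- Grillet, L. and Souto, J. (2022). Effective estimation of the dimensions of a manifold from random samples. arXiv:2209.01839.
- Jones, P. W. (1990). Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102, 1–15.
- Kim, J., Rinaldo, A. and Wasserman, L. (2019). Minimax rates for estimating the dimension of a manifold. *J. Comput. Geom.* 10, 42–95. arXiv:1605.01011.
- Koltchinskii, V. I. (2000). Empirical geometry of multivariate data: a deconvolution approach. *Ann. Statist.* 28, 591–629.
- Littlestone, N. and Warmuth, M. K. (1986). Relating data compression and learnability. Technical report, UC Santa Cruz.
- Yu, B. (1997). Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*, Springer, 423–435.

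## Appendix A. Proofs for Section 2

**Proof of Lemma 3.** Parts (a) and (b) are in substance due to Federer (1959). We include the arguments in the form we need.

(a) Suppose $\operatorname{Tan}(M,x)$ spans more than $d$ dimensions. Being convex, it contains a round $d$-sphere $S$ of some radius $\delta>0$. The functions $u\mapsto t^{-1}\operatorname{dist}(x+tu,M)$ are 1-Lipschitz, so by (F3) they tend to zero uniformly on $S$.

For small $t$, the map $u\mapsto\pi_M(x+tu)$ therefore sends $S$ continuously into one chart of $M$, and $|\pi_M(x+tu)-x-tu|<t\delta$. Antipodal points then have distinct images. This contradicts the Borsuk–Ulam theorem.

(b) Put $A=\binom md^{1/2}$. After covering the ball by $C$ smaller balls, we may assume that $(A+1)r\le\tau/2$. Let $z$ be its center, and let $x\in M$ lie in it.

By the Cauchy–Binet formula, there is a coordinate $d$-subspace $F$ whose orthogonal projection to $E_x$ has determinant at least $1/A$ in absolute value. The singular values of this projection are at most 1, so they are all at least $1/A$. Hence there is $u\in F$ with $|u|\le Ar$ and $z+u-x\perp E_x$. Since $|z+u-x|\le\tau/2$, (F3) gives $x=\pi_M(z+u)$.

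By (F2), the part of $M$ in the ball thus lies in $\binom md$ images, under a 2-Lipschitz map, of subsets of $d$-dimensional balls of radius $Ar$. This gives the covering bound. Letting $s\to0$ gives the volume bound.

(c) By (F4) and compactness, there is a unit-speed shortest path $\gamma:[0,l]\to M$ from $x$ to $y$, with $l\le\frac\pi3|x-y|$. Fix $t\in(0,l)$. For small $s$, the points $\gamma(t\pm s)$ lie in a set $U\subset M$ of reach at least $\tau_\ell$. Since $d_U\ge d_M$, (F4) gives

$$|\gamma(t+s)-\gamma(t-s)|\ge2\tau_\ell\sin(s/\tau_\ell).$$

By the parallelogram law,

$$|\gamma(t+s)+\gamma(t-s)-2\gamma(t)|^2\le4s^2-4\tau_\ell^2\sin^2(s/\tau_\ell)\le\frac{4s^4}{3\tau_\ell^2}.$$

For a unit vector $v\perp E_x$, put $g(t)=t^2/\tau_\ell-\langle\gamma(t)-x,v\rangle$. At each interior $t$, the symmetric second difference of $g$ is positive for all small $s$. So $g$ minus an affine function has no interior local maximum, and $g$ is convex.

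The limit points of $(\gamma(t)-x)/t$ as $t\downarrow0$ lie in $E_x$, so $g(t)=o(t)$. Convexity then gives $g(l)\ge0$. Thus $\langle y-x,v\rangle\le l^2/\tau_\ell\le2|x-y|^2/\tau_\ell$. ∎

**Proof of Lemma 4.** (a) Cover the plate by $C(a/b)^d$ balls of radius $b$. By Lemma 3(b), each has mass at most $CK_pb^{d_2}$.

(b) Let $\Phi$ be the affine map that takes the plate onto the unit cube. Its linear part has norm $1/b$, and the inverse has norm $a$. For $x,y\in M$, (F1) gives

$$\operatorname{dist}\big(\Phi y-\Phi x,\operatorname{Tan}(\Phi M,\Phi x)\big)\le\frac{|y-x|^2}{2b\tau_g}\le\frac{|\Phi y-\Phi x|^2}{2\eta}.$$

Hence $\Phi M$ has reach at least $\eta$. Cover the unit cube by $C\eta^{-m}$ balls of radius $\eta$, and apply Lemma 3(b) with $s=\eta/T$. Each ball of radius $s$ meets at most $C$ subcubes of side $1/T$. ∎

## Appendix B. Proofs for Section 3

**Proof of Lemma 5.** We may assume that $n\ge L$ and $n\ge s_0$, since otherwise the bound is trivial. Let $J$ be the largest $j$ with $s_j\le n$. Then $V/h_J^d\asymp n$ and $s_j\le2^{j-J}n$ for $j\le J$.

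For an index set $S$, let $W_j(S)$ be the union of the level-$j$ plates computed from $(X_i)_{i\in S}$. Take it to be empty if these points occupy more than $n_j$ cubes. By Lemma 4(a) and (2.2),

$$P(W_j(S))\le CK_pn_ja_j^db_j^k\le C\Big(\frac{h_j^2}{w\tau_\ell}\Big)^k\le C\rho\,4^{k(J-j)}. \tag{B.1}$$

Suppose the sample passes. For $j\le J$, let $S_j$ index the pivots of levels $0,\dots,j$, and put $S_{J+1}=\{1,\dots,n\}$. These sets are nested, and $|S_j|\le(d+1)\sum_{i\le j}n_i\le s_j$ for $j\le J$. By (S),

$$X_i\in W_j(S_j)\qquad\text{for all } i\in S_{j+1}\setminus S_j,\quad 0\le j\le J. \tag{B.2}$$

Now fix a deterministic chain of sets with these size bounds. The set $W_j(S_j)$ depends only on the observations indexed by $S_j$. Successive conditioning and (B.1) therefore bound the probability of (B.2) by

$$C^n\rho^{\,n-|S_0|}\,4^{k\sum_{j<J}(J-j)|S_{j+1}|}\le C^n\rho^{\,n-s_0}\,4^{4kn}.$$

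Here we used $\sum_{i\ge1}i2^{1-i}=4$. Choosing each $S_j$ as a subset of $S_{j+1}$ shows that there are at most $2^{n+s_J+\dots+s_1}\le8^n$ chains. A union bound finishes the proof, since $s_0\le CN$. ∎

**Proof of Lemma 6.** The cube $I$ is covered by $CN$ balls of radius $\tau_g$. By Lemma 3(b), $M$ meets at most $C_2N2^{jd}$ level-$j$ cubes for a suitable $C_2$.

Fix an occupied cube. By Lemma 3(c), its sample points lie within $\epsilon=2mh_j^2/\tau_\ell$ of $y_0+E_{y_0}$. Select one further pivot $y_{d+1}$, and let $r_i$ be the distance from $y_i$ to the affine span of $y_0,\dots,y_{i-1}$. Then $r_1\ge\dots\ge r_{d+1}$. We claim that $r_{d+1}\le C\epsilon$.

Assume $r_{d+1}>0$. Gram–Schmidt factors the matrix with columns $y_i-y_0$, $1\le i\le d+1$, as

$$O\operatorname{diag}(r_1,\dots,r_{d+1})\,U,$$

where $O$ has orthonormal columns and $U$ is unit upper triangular. The greedy choice of pivots gives $|U_{il}|\le1$, so $\|U^{-1}\|\le C$. The smallest singular value of the matrix is therefore at least $cr_{d+1}$. Its $d+1$ columns lie within $\epsilon$ of a $d$-dimensional subspace, so this singular value is also at most $\sqrt{d+1}\,\epsilon$. This proves the claim.

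Choose $C_1$ so that $r_{d+1}\le b_j/2$. Every sample point in the cube is then within $b_j/2$ of the span of the pivots and within $a_j/2$ of $y_0$. So it lies in the plate. The choice of $C_1$ does not depend on $c_0$, and we choose the constants in the order $C_1,c_0,C_2$. ∎

**Proof of Proposition 8.** Increasing $K_p$ enlarges the model and increases $L$ continuously without bound. We may therefore assume that $L=\bar L$. By (2.3), $\nu\le L$. We may also assume $n\ge3$. Write $\tau=\tau_g$, and take three disjoint blocks of $n'=\lfloor n/3\rfloor$ observations.

*Step 1: plates.* If $s_0>n'/10$, then $\nu\asymp N$. In this case cover $I$ by $CN$ cubes of side $\tau$, regarded as $(\tau,\tau)$-plates.

Otherwise, take the largest $j$ with $s_j\le n'/10$, and use the level-$j$ plates of the first block. In both cases we have $(a,b)$-plates with $a^d\asymp V/\nu$ and $b\asymp a^2/\tau$.

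Under $P\in\mathcal P^{d_1}$ there are at most $C\nu$ plates, and their union has mass at least $1/2$ except with probability $e^{-cn}$. This is clear in the first case. In the second, Lemma 6 and (S) show that the union contains the whole block and is determined by at most $n'/10$ of its points. The exceptional probability is thus at most

$$\sum_{s\le n'/10}\binom{n'}s2^{-(n'-s)}\le2^{-0.4n'}.$$

*Step 2: bins.* Cut each plate into $T^m$ congruent plates. Make these disjoint by removing overlaps in a fixed order, and call the resulting sets *bins*.

Under $P\in\mathcal P^{d_1}$, Lemma 4(b) shows that at most $B=C\nu T^d$ bins have positive mass. We take $C\ge1$ here, so $B\ge n$. Under $P\in\mathcal P^{d_2}$, Lemma 4(a) shows that every bin has mass at most $\alpha=CK_p(a/T)^d(b/T)^k$. By (2.2),

$$\alpha B\le C\Big(\frac b{Tw}\Big)^k,\qquad \frac bw\asymp(L/\nu)^{2/d}.$$

We can therefore choose an integer $T\asymp(L/\nu)^{2/d}$ with $\alpha B\le1/256$. Then $B\asymp L^2/\nu$.

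*Step 3: collisions.* Let $U$ be the union of the bins hit by the second block. Under $P\in\mathcal P^{d_2}$, we always have $P(U)\le n'/(256B)$.

Now let $P\in\mathcal P^{d_1}$, and suppose the bins have total mass at least $1/2$. Call a bin *heavy* if its mass is at least $1/(4B)$. The heavy bins carry mass at least $1/4$. As long as the heavy bins already hit carry less than $1/8$, the next observation hits a new heavy bin with conditional probability at least $1/8$. Comparison with a binomial variable shows that, except with probability $e^{-cn}$,

$$P(U)\ge\min\Big\{\frac18,\ \frac{n'}{16}\cdot\frac1{4B}\Big\}=\frac{n'}{64B}.$$

Report $d_1$ if at least $(n')^2/(128B)$ points of the third block lie in $U$, and $d_2$ otherwise. By Chernoff's bounds, the error probability is at most $2e^{-cn}+e^{-cn^2/B}$. Since $B\ge n$ and $B\asymp L^2/\nu$, the result follows. ∎

## Appendix C. Proofs for Section 4

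**Proof of Lemma 10.** Condition 1 is clear.

For condition 2, Taylor's formula gives the inequality in (F1), with $\tau=\tau_\ell$, for two points on the same component of the graph. For points on different components, $|y-x|\ge2\tau_g$, so $|y-x|\le|y-x|^2/(2\tau_g)$. Thus each component has reach at least $\tau_\ell$, and the union has reach at least $\tau_g$. The same argument applies to $M^*$.

For condition 3, take two interior points on one component. Choose a closed cube $Q$ in the interior of the piece that contains their base points and outside whose interior $f$ is constant. Projecting the base of a path onto $Q$ does not increase its length on the graph. So some shortest path stays over $Q$ and avoids the boundary. The components of $M^*$ are convex.

For condition 4, consider a ball of radius $r\le2\tau_g$ centered in a $j$-dimensional cube of side $2\tau_g$. At least a fraction $2^{-j}$ of its volume lies in the cube, because by the Brunn–Minkowski inequality the worst center is a vertex. This settles $M^*$. For a graph, $\|Df\|\le\tau_g\sup\|D^2f\|\le1/m$. An intrinsic ball of radius $r\le\sqrt3\tau_g$ therefore has volume at least

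$$2^{-d}(1+m^{-2})^{-d/2}\omega_dr^d\ge2^{-m}\omega_dr^d.$$

Finally, $2n_I\tau_g\ge2/3$. Hence $K_p|\Omega|\ge2^m(2/3)^d\ge2$ and $K_p|\Omega|(2\tau_g)^k\ge2^m(2/3)^{d_2}\ge1$. The first inequality gives the density bound, since lifting to the graph does not decrease volume. The second gives $w_1\le2\tau_g$. ∎

The distributions used below need not have full support on their manifolds. Mixing in an arbitrarily small multiple of normalized volume gives full support and preserves the density bound. The lower bounds therefore also hold if full support is required.

**Proof of Proposition 11.** Put $Y=[-w_1/2,w_1/2]^k$. Let $P_2\in\mathcal P^{d_2}$ be uniform on $\Omega\times Y$, and let $Q_2=P_2^{(n)}$. Let $Q_1$ be the law of $(x_i,f(x_i))_{i\le n}$, where the $x_i$ are independent and uniform on $\Omega$, and $f$ is the random admissible function described below.

*Case $n\le N_0$.* On each piece, let $f$ be an independent constant, uniform on $Y$. Then $Q_1$ and $Q_2$ agree on the event that the $x_i$ lie in distinct pieces. By Bernoulli's inequality,

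$$|Q_1\wedge Q_2|\ge\prod_{i<n}\Big(1-\frac i{N_0}\Big)\ge\prod_{i<n}\Big(1-\frac in\Big)^{n/N_0}\ge e^{-n^2/N_0}\ge e^{-n}.$$

Lemma 9 gives both assertions.

*Case $n>N_0$.* Split each piece into $\lceil(n/N_0)^{1/d}\rceil^d$ equal cubical cells. Their total number $\nu'$ lies in $[n,2^dn]$, and their side $h$ satisfies $h^d\asymp V/n$. For each cell $Q$, choose a smooth function $0\le\psi_Q\le1$ supported in its interior, with $\|D^2\psi_Q\|\le Ch^{-2}$, that equals 1 on the concentric cube of side $h/2$. Call this smaller cube the *core* of $Q$.

Split $Y$ into $T^k$ equal cubes, where $T=\lceil Cw_1\tau_\ell/h^2\rceil$. Independently for each piece, choose one of these cubes uniformly, and let $z$ be its center. For each cell $Q$ of the piece, draw $z_Q$ independently and uniformly from the chosen cube. On this piece put

$$f=z+\sum_Q(z_Q-z)\psi_Q .$$

The function $f$ is admissible if the constant in $T$ is large enough. By (2.2), $T^{-k}\ge c\rho$.

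Fix $n$ cells, including at least one in every piece. Let $\mathcal T$ be the set of samples $(x_i,y_i)_{i\le n}$ such that:

- the core of each of these cells contains exactly one $x_i$;
- within each piece, all the $y_i$ lie in the same one of the $T^k$ cubes.

On $\mathcal T$, the measure $Q_1$ has density $|\Omega|^{-n}T^{-kN_0}(T/w_1)^{kn}$. This is at least the density $|\Omega|^{-n}w_1^{-kn}$ of $Q_2$. Hence

$$|Q_1\wedge Q_2|\ge Q_2(\mathcal T)=n!\,(2^d\nu')^{-n}\,T^{-k(n-N_0)}\ge c^n\rho^{\,n-N_0}.$$

Lemma 9 completes the proof. ∎

**Proof of Lemma 12.** The index $t=1$ refers to the noiseless model and $t=2$ to the noisy one. The letters $\xi,\xi',\xi_Q$ denote independent uniform vectors on $[-\sigma/2,\sigma/2]^k$.

*Step 1: a tree of cubes.* Put $\gamma=1-1/(8dJ)$, and give the unit cube level 0. The children of a cube are obtained by splitting it into $2^d$ equal cubes and shrinking each about its center by the factor $\gamma$. Continue to level $2J$, and let $\mathcal C$ be the union of the cubes at that level. Then $|\mathcal C|=\gamma^{2Jd}\ge3/4$.

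A level-$j$ cube has side between $\frac342^{-j}$ and $2^{-j}$. Its children are at mutual distance at least $c2^{-j}/J$. For each cube $Q$ of level $j\ge1$, choose a smooth cutoff $\psi_Q$ that equals 1 on $Q$ and is supported in the interior of the unshrunk cube, with $\|D^r\psi_Q\|\le C(J2^j)^r$ for $r\le2$. Cutoffs of the same level have disjoint supports, and $\psi_Q=1_Q$ on $\mathcal C$.

*Step 2: the functions.* For a cube $H$ of level $i\in\{1,\dots,J\}$ with center $z_H$, put $v_H(z)=(1,2^i(z-z_H))\in\mathbb R^{d+1}$. Let $\theta_H$ be a $k\times(d+1)$ matrix. All entries of all these matrices are independent, with density $1/(\pi\cosh u)$. Write $\varphi$ for the density of one matrix, and define

$$g_\theta=\kappa\sum_{i=1}^J4^{-i}\sum_{H\text{ of level }i}\psi_H\,\theta_Hv_H,\qquad\kappa=c_2J^{-4}.$$

Let $\mathcal E$ be the event that all entries are at most $C_3J$ in absolute value. There are at most $C2^{Jd}$ entries, so $\Pr(\mathcal E^c)\le4^{-Jd}$ for large enough $C_3$. On $\mathcal E$ we have $\|D^2g_\theta\|\le C\kappa J^4$, which is at most $1/2$ for small enough $c_2$. Put

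$$f_1=g_\theta+\sum_{Q\text{ of level }J}\xi_Q\psi_Q,\qquad f_2=g_\theta.$$

The extra term in $f_1$ has second derivative at most $C\sigma J^24^J$, which is at most $1/2$ for small $c_1$. So both functions meet the requirements of a regular pair on $\mathcal E$.

Call $x,x'$ a *close pair* if they lie in the same level-$J$ cube. Write $[\,\cdot\,,\cdot\,]$ for a matrix with two given columns. In model $t$, the responses at a close pair differ from the values of $g_\theta$ by a matrix distributed as $\Xi_t$, where

$$\Xi_1=[\xi,\xi],\qquad\Xi_2=[\xi,\xi'].$$

At a point that is alone in its level-$J$ cube, the difference is distributed as $\xi$ in both models.

*Step 3: a change of measure for each close pair.* Let $Q$ have level $j\in\{J,\dots,2J-1\}$. Its *host* $H$ is its ancestor of level $i=2J-j$, with $H=Q$ when $j=J$. Order the children of $Q$, and take $x\in Q'$ and $x'\in Q''$ in children $Q'<Q''$.

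Put $e=(x-x')/|x-x'|^2$ and $\lambda(z)=\langle z-x',e\rangle$. Let $\mathsf B=\mathsf B(x,x')$ be the $2\times(d+1)$ matrix defined by

$$\mathsf B\,\kappa4^{-i}v_H(z)=(\lambda(z),\,1-\lambda(z))^{\top}\qquad\text{for all }z.$$

Since $\lambda(x)=1$ and $\lambda(x')=0$, adding $\Xi\mathsf B$ to $\theta_H$ adds the two columns of $\Xi$ to $g_\theta(x)$ and $g_\theta(x')$.

The first row of $\mathsf B$ is $\kappa^{-1}4^i(\langle z_H-x',e\rangle,\,2^{-i}e)$, and the two rows sum to $\kappa^{-1}4^i(1,0)$. Rescale $Q'\times Q''$ to $[-1,1]^{2d}$. Because $|x-x'|\ge c2^{-j}/J$, the derivatives of $e$ of order $r\le2d+1$ in the rescaled variables are at most $CJ^{r+1}2^j$. Also $|z_H-x'|\le C2^{-i}$ and $2^{i+j}=4^J$. It follows that

$$\|\Xi_t\mathsf B\|_{C^{2d+1}}\le C\sigma J^{2d+6}4^J\le Cc_1J^{-2}.$$

Define

$$r_t(\theta_H;x,x')=\frac{\mathbb E\,\varphi(\theta_H-\Xi_{3-t}\mathsf B(x,x'))}{\varphi(\theta_H)},$$

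where the expectation is over $\Xi_{3-t}$ only. Weighting by $r_t$ changes the law of $\theta_H$ into that of $\theta_H+\Xi_{3-t}\mathsf B$.

For $|\eta|\le1$ and $r\le2d+1$, we have $\|D^r\varphi(\theta_H-\eta)\|\le C\varphi(\theta_H)$. By the chain rule, uniformly in $\theta_H$,

$$\|r_t-1\|_{C^{2d+1}}\le Cc_1J^{-2}. \tag{C.1}$$

*Step 4: the densities.* We now realize $r_t$ as a pair correlation. On $Q'\times Q''$, expand in rescaled tensor Chebyshev polynomials, which are bounded by 1:

$$r_t(\theta_H;x,x')-1=\sum_{\alpha,\beta\in\mathbb Z_{\ge0}^d}c_{\alpha\beta}\,T_\alpha^{Q'}(x)\,T_\beta^{Q''}(x').$$

Substituting cosines and integrating by parts, (C.1) gives

$$|c_{\alpha\beta}|\le Cc_1J^{-2}(1+|\alpha|+|\beta|)^{-2d-1}.$$

These weights are summable. Let $\zeta$ be the probability distribution on quadruples $(Q'<Q'',\alpha,\beta)$ proportional to $(1+|\alpha|+|\beta|)^{-2d-1}$. It depends on neither $\theta$ nor $t$. Put $\delta=1/(20J)$. For small $c_1$, each coefficient satisfies $|c_{\alpha\beta}|\le\delta^2\zeta(Q',Q'',\alpha,\beta)$.

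Given $\theta$, and independently for each $Q$, draw a quadruple from $\zeta$. Then draw signs $\varepsilon,\varepsilon'\in\{\pm1\}$ with mean zero and

$$\mathbb E\,\varepsilon\varepsilon'=\frac{c_{\alpha\beta}}{\delta^2\zeta(Q',Q'',\alpha,\beta)}.$$

These draws are independent of the $\xi_Q$. Put

$$u_Q=\delta\big(\varepsilon\,T_\alpha^{Q'}1_{Q'}+\varepsilon'\,T_\beta^{Q''}1_{Q''}\big),\qquad p_t=1_{\mathcal C}\prod_Q(1+u_Q),$$

where $Q$ ranges over the levels $J,\dots,2J-1$. At most $J$ factors differ from 1 at any point. So $0.95\le p_t\le1.06$ on $\mathcal C$, and $(p_t,f_t)$ is regular on $\mathcal E$.

Conditionally on $\theta$, the function $u_Q$ has three properties:

- $\mathbb E\,u_Q(x)=0$;
- $1+\mathbb E\,u_Q(x)u_Q(x')=r_t(\theta_H;x,x')$ if $x,x'$ lie in distinct ordered children of $Q$;
- $\mathbb E\,u_Q(x)u_Q(x')$ depends on neither $\theta$ nor $t$ if $x,x'$ lie in the same child.

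*Step 5: exact agreement on good configurations.* Call a configuration $x_1,\dots,x_s\in\mathcal C$ *good* if:

- no two points share a level-$2J$ cube;
- whenever two points lie in distinct children of a cube of level $j\ge J$, the host of that cube contains no third point.

In a good configuration, every level-$J$ cube contains at most two points. Distinct close pairs have distinct hosts, and the matrix $\theta_H$ of a host affects only the responses at its own pair. By Step 4,

$$\mathbb E\Big[\prod_{l=1}^sp_t(x_l)\,\Big|\,\theta\Big]=K(x_1,\dots,x_s)\prod_{\text{close pairs}}r_t(\theta_H;x,x'),$$

where $K$ depends on neither $\theta$ nor $t$.

By Step 3, weighting by the last product adds an independent copy of $\Xi_{3-t}$ to the responses at each close pair. Model $t$ itself adds $\Xi_t$. In both models, the weighted responses are therefore distributed as the values of $g_\theta$, plus independent noise: $\Xi_1+\Xi_2$ at each close pair, with independent summands, and $\xi$ at each other point.

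Write $\Lambda_t=\Lambda_t(p_t,f_t)$. We have shown that the measures

$$\tilde A_t=\mathbb E\sum_{s\ge0}\frac{\Lambda_t^{\otimes s}}{s!},\qquad t=1,2,$$

agree on all finite sequences whose $x$-coordinates form a good configuration.

*Step 6: the exceptional mass.* Define $A_t$ like $\tilde A_t$, with the factor $1_{\mathcal E}$ inside the expectation. Listing the points of a Poisson process in random order gives

$$A_t=\mathbb E\big[1_{\mathcal E}\,e^{|\Lambda_t|}\operatorname{Poi}(\Lambda_t)\big].$$

Thus $Q_t=A_t/|A_t|$ is a mixture over regular pairs. This defines $\Pi_t$.

The measures $A_1$ and $A_2$ agree on sequences of length at most one, because for such sequences Step 5 holds conditionally on $\theta$. On longer sequences, $\tilde A_t-A_t$ has mass at most

$$\Pr(\mathcal E^c)\sum_{s\ge2}\frac{(1.06\mu)^s}{s!}\le C\mu^24^{-Jd}.$$

The pairs that share a level-$2J$ cube have volume at most $4^{-Jd}$. For each $j$, the triples with two points in a level-$j$ cube and a third in its host have volume at most $2^{-jd}2^{-(2J-j)d}=4^{-Jd}$. Configurations that are not good therefore have $\tilde A_t$-mass at most

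$$\sum_{s\ge2}\frac{(1.06\mu)^s}{s!}\,(s^2+Js^3)\,4^{-Jd}\le CJ\mu^24^{-Jd}.$$

Consequently $A_1-A_2$ has total variation at most $\Delta=CJ\mu^24^{-Jd}$. Put $G=|A_1\wedge A_2|$. The empty sequence gives $G\ge\Pr(\mathcal E)\ge1/2$, and $|A_t|\le G+\Delta$. Hence

$$|Q_1\wedge Q_2|\ge\frac G{G+\Delta}\ge e^{-2\Delta}.\qquad∎$$

**Proof of Proposition 13.** Write $\tau=\tau_g$. By (2.3), $\nu\le L$. Split $\Omega$ into $\nu'\in[\nu,2^d\nu]$ equal cubical cells of side $h$. Put

$$\lambda=\frac{h^2}{m\tau},\qquad\mu=\frac{12n}{\nu'},\qquad\sigma=\frac{2w_1}\lambda .$$

By (2.2), $\sigma\asymp(\nu/L)^{2/d}$.

First suppose $\sigma>c_1/4$, so that $L\le C\nu$. If $n\le N_0$, then $n^2/N_0\le Cn^2\nu/L^2$, and the second bound of Proposition 11 suffices. If $n>N_0$, then $\nu\asymp n\asymp L$, and the bound $R_n(d_1,d_2)\ge c^n$ from the same proposition suffices.

Otherwise, let $J\ge1$ be the largest integer with $\sigma\le c_1J^{-2d-8}4^{-J}$. Then

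$$J\le C\log(eL/\nu),\qquad4^{-J}\le CJ^{2d+8}\sigma. \tag{C.2}$$

Use the prior $\Pi_t$ of Lemma 12 independently in every cell, scaling $x$ by $h$ and the response by $\lambda$.

A regular function has norm at most $1/8$, and $\lambda\le2\tau$. The assembled function is therefore admissible and has norm at most $\tau/4$. Each coordinate of the rescaled noise is at most $\tau/4$ in absolute value, so the noisy points lie in $M^*$.

The total intensity is at least $0.7\mu\nu'\ge8n$. After normalization, its $x$-marginal has density at most $2/|\Omega|$. For $t=1$, the normalized intensity thus belongs to $\mathcal P^{d_1}$, by Lemma 10. For $t=2$, its density on $M^*$ is at most $2|\Omega|^{-1}(2w_1)^{-k}\le K_p$, so it belongs to $\mathcal P^{d_2}$.

The overlap $|Q_1\wedge Q_2|$ of two product measures is at least the product of the overlaps. By Lemma 12 and (C.2), the two mixed Poisson processes have overlap at least $e^{-D}$, where

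$$D=C\nu'J\mu^24^{-Jd}\le C\,\frac{n^2\nu}{L^2}\,\log^C\frac{eL}\nu .$$

A Poisson variable with mean at least $8n$ is smaller than $n$ with probability at most $e^{-4n}$. When there are at least $n$ points, a random selection of $n$ of them is an i.i.d. sample from the normalized intensity. Applying any estimator to this selection gives a test between the two mixtures, whose two error probabilities must sum to at least $e^{-D}$. Therefore

$$2R_n(d_1,d_2)+2e^{-4n}\ge e^{-D}.$$

If $D\le n$, this gives $R_n(d_1,d_2)\ge e^{-D}/4$. If $D>n$, Proposition 11 gives $R_n(d_1,d_2)\ge c^n\ge e^{-CD}$. ∎

## Appendix D. Proofs for Section 5

**Proof of Lemma 14.** The lower bound follows by restricting the model. For the upper bound, run a nearly minimax estimator for each pair of dimensions. Report the dimension that wins all its comparisons, or 1 if there is none. An error requires the true dimension to lose one of its $m-1$ comparisons.

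Since $K_pV\ge1$, the quantity $L=V((K_pV)^{1/k}/\tau_\ell)^{d/2}$ is nonincreasing in $k$. Hence so is $\rho=\min\{1,L/n\}^{2k/d}$. ∎

**Proof of Theorem 1.** (i) By (2.3), for $n\ge N\log(\tau_\ell/\tau_g)$,

$$N\log(1/\rho)\le CN\max\{0,\log(n/N)\}+CN\log(\tau_\ell/\tau_g)\le Cn.$$

Thus $\rho^{-CN}\le C^n$. Propositions 7 and 11 now give

$$(c\rho)^n\le R_n(d_1,d_2)\le(C\rho)^n$$

for every pair of dimensions. By Lemma 14, the largest value of $\rho$ is $\rho_n$, and (i) follows. For fixed parameters and large $n$, the maximum in $\rho_n$ is attained at $d=m-1$.

(ii) For the upper bound, apply Proposition 8 to every pair with $\bar L=L_*$, and then use Lemma 14. For the lower bound, apply Proposition 13 to a pair $(d,d+1)$ with $L_d=L_*$. ∎

**Proof of Corollary 2.** By (2.3), $1\le\bar n\le L_*$. Write $n=t\bar n$. Then

$$\frac{n^2\nu}{L_*^2}=\max\Big\{\Big(\frac{n\sqrt N}{L_*}\Big)^2,\ \Big(\frac n{L_*^{2/3}}\Big)^3\Big\}.$$

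This is at most $t^2$ when $t\le1$, and at least $t^2$ when $t\ge1$.

If $t\le c/\log^C(eL_*)$, Theorem 1(ii) gives $R_n>1/10$. If $t\ge C$ and $n\le L_*$, it gives $R_n\le1/10$. If $t\ge C$ and $n>L_*$, then Proposition 8 with $\bar L=n$ and Lemma 14 give $R_n\le Ce^{-cn}\le1/10$. This proves the bounds on $n^*$.

Finally, when $\tau_g=\tau_\ell=\tau$,

$$L_d=N(K_pN\tau^{d+1})^{d/2}.$$

For fixed $K_I$ and $K_p$, this is a constant multiple of $\tau^{-m-d(m-1-d)/2}$. The maximum of $d(m-1-d)$ over $1\le d<m$ is $s=\lfloor(m-1)^2/4\rfloor$. Hence $L_*$ has order $\tau^{-m-s/2}$, and $\bar n$ has order $\tau^{-\alpha_m}$. ∎
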